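# Exact Light Cone and Cone Locality of Scalar Fields on Generalized κ-Minkowski Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the light cone of the free κ-deformed Klein–Gordon field at finite κ. For time-like and space-like κ-deformations, the noncommutative Pauli–Jordan function vanishes exactly between functions localized in space-like separated cones, for example in opposite wedges. The same holds for the retarded function. For the standard deformation and nonzero mass we prove the converse: no other pairs of nonzero test functions are annihilated. This locality requires the second mass shell of the five-dimensional differential calculus, and it fails for the light-like deformation. For every noncommutative direction we express the Pauli–Jordan operator in closed form through the noncommutative interval. The known short-distance asymptotics on commutative space-time is replaced by an exact formula.

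## 1 Introduction

The fate of the light cone on κ-Minkowski space [2, 3],

$$[y^\mu,y^\nu]=\frac i\kappa\,(\delta^\mu_0\,y^\nu-\delta^\nu_0\,y^\mu),\tag{1.1}$$

has been studied in three ways:

i) One replaces the ordered exponentials by classical ones. In this way Kosiński, Maślanka, Lukierski and Sitarz [1] obtained the short-distance asymptotics of the κ-deformed Pauli–Jordan function. Green functions of this type depend on the ordering and show a blurred light cone [4, 5, 6].

ii) One keeps the Pauli–Jordan function as an operator. Mercati and Sergola [7, 8] constructed it in a basis-independent way and evaluated its expectation values numerically in $D=2$. They found that at distance $L$ these extend beyond the cone by about $\sqrt{L/\kappa}$.

iii) One uses a braided tensor product and adds plane waves of complex frequency. This gives an undeformed commutator, but it is possible only for the light-like deformation [9, 10].

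None of these approaches gives an exact causality statement for the standard κ-deformation. We provide one here.

As in [1], we allow any constant metric $g_{\mu\nu}$ of signature $(+,-,-,-)$. The deformation is time-like, space-like or light-like for $g_{00}>0$, $g_{00}<0$ or $g_{00}=0$. Our results are the following.

a) For $g_{00}\ne0$ the Pauli–Jordan operator annihilates pairs of functions localized in space-like separated cones (Theorem 1). This applies in particular to the operator of [7, 8].

b) For every $g_{00}$ the operator is the sum of a term carried by the light cone and a hypergeometric function of the interval, carried by its interior (Theorem 2).

c) For $g_{00}>0$ and $m>0$ the condition in a) is also necessary, so the commutator itself determines the notion of localization. For $g_{00}=0$ and $m>0$ no nonzero test function is annihilated (Theorems 3 and 4).

Several ingredients are due to others. We use the left covariant realization of (1.1) from [11]. That the second mass shell supplies the missing part of the first was observed in [12] and used in [7]. The closest precursor of our one-point results is the theory of Kadyshevsky and collaborators [13]. There the momenta fill a whole space of constant curvature, the discrete series plays the role of the space-like region, and the transform of the free commutator vanishes on it. That theory does not involve the algebra (1.1), whose product enters all our theorems. Wedge locality of a different kind is known on Moyal space [14].

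The paper is organized as follows. In Sect. 2 we define the commutator functions and localization in cones. Locality is proved in Sect. 3, the closed formula in Sect. 4, and the converse in Sect. 5. In Sect. 6 we compute exactly the commutative function considered in [1]. Sect. 7 contains a discussion.

## 2 κ-Deformed Commutator Functions and Localization in Cones

We put $\kappa=1$ and write

$$a=g_{00},\qquad n_\mu=g_{\mu0},\qquad x_0=n_\mu x^\mu .$$

The time orientation of a causal vector $v$ is denoted by $\varepsilon(v)=\pm1$.

If $a\neq0$, the substitution $y^0\to y^0+g_{0j}y^j/a$ preserves (1.1), so in this case we assume $g_{0j}=0$. The reflection $R$ of the zeroth component is then an isometry, and $\varepsilon(Rv)=-\mathrm{sgn}(a)\,\varepsilon(v)$.

### a) Fourmomentum space

The ordered exponentials $e_p=e^{-ip_0y^0}e^{-ip_jy^j}$ satisfy

$$e_pe_q=e_{p\oplus q},\qquad p\oplus q=(p_0+q_0,\;e^{-q_0}p_j+q_j),\qquad e_p^\dagger=e_p^{-1}=e_{\ominus p}.\tag{2.1}$$

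We use two sets of coordinates on this group,

$$Y(q)=(e^{-q_0},-q_j),\qquad W(p)=(e^{p_0}-1,\;e^{p_0}p_j).\tag{2.2}$$

Their ranges are $\eta\equiv Y_0>0$ and $W_0>-1$. From (2.1),

$$Y(\ominus p\oplus q)=Y(q)+\eta(q)\,W(p).\tag{2.3}$$

The invariant measure, the mass Casimir and the classical fourmomenta of [1, Sect. 2] become

$$d\mu=e^{3p_0}d^4p=\frac{d^4W}{1+W_0},\qquad M^2=\frac{W^2}{1+W_0},\qquad P=W-\tfrac12M^2n .\tag{2.4}$$

With $P_4=1+aM^2/2$ one has $P^2=M^2+aM^4/4$ and $P_4^2=1+aP^2$.

The Klein–Gordon equation built from the covariant derivatives reads $P^2=m^2$. We assume $m\ge0$ and $1+am^2>0$, and put

$$c=\sqrt{1+am^2},\qquad b=\frac{m^2}{1+c},\qquad\text{so that}\quad c=1+ab,\quad m^2=2b+ab^2.\tag{2.5}$$

The first mass shell is $M^2=2b$, on which $P_4=c$.

For $a\ne0$, which is when the differential calculus is five-dimensional, there is a second shell. It is given by $M^2=2b'$ with $b'=-(1+c)/a$. On it $P_4=-c$, and again $m^2=2b'+ab'^2$.

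### b) Commutator functions

We leave the weight of the second shell free. For real $\tau$ let

$$\tilde\Delta_\tau(p)=w_\tau\,\varepsilon(P)\,\delta(P^2-m^2),\qquad w_\tau=\theta(P_4)-\tau\,\mathrm{sgn}(a)\,\theta(-P_4).\tag{2.6}$$

For $a=0$ we set $\tau=0$. With $N=i/(2\pi)^3$ we define

$$\Delta_\tau(y)=N\!\int\! d\mu\,\tilde\Delta_\tau(p)\,e_p(y),\qquad \Delta_\tau(y,y')=N\!\int\! d\mu\,\tilde\Delta_\tau(p)\,e_p(y)\,e_p(y')^\dagger ,\tag{2.7}$$

where $y,y'$ are commuting copies of (1.1). For the standard metric and $\tau=1$, the second function is the field commutator of [8, eq. (6)], up to normalization and the order of the arguments.

The classical Pauli–Jordan function is

$$D_m(x)=N\!\int\! d^4P\,\varepsilon(P)\delta(P^2-m^2)e^{-iPx}=\frac{\varepsilon(x)}{2\pi}\Big[\delta(x^2)-\theta(x^2)\frac{mJ_1(m\lambda)}{2\lambda}\Big],\tag{2.8}$$

where $\lambda=\sqrt{x^2}$.

### c) Localized functions

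A *test function* is an expression

$$\Phi=\int d^4q\;h(Y(q))\,e_q ,\tag{2.9}$$

where $h$ is the restriction to $\eta>0$ of a Schwartz function on $\mathbb R^4$. We identify $\Phi$ with its coefficient $h$.

The measure $d^4q$ is left invariant. Hence by (2.3) the coefficient of $e_p\Phi$ is $h(Y+\eta W(p))$. Differentiating at $p=0$, we find that left multiplication by the coordinates is

$$y^\mu=\eta\,x^\mu,\qquad x^\mu=i\,\partial/\partial Y_\mu .\tag{2.10}$$

The $x^\mu$ commute and $\eta$ is positive. Thus the *direction* of $y$ is a commutative variable, and localization in cones makes sense.

We extend $h$ to $\mathbb R^4$ by

$$h^\tau(Y)=h(Y)\quad(\eta>0),\qquad h^\tau(Y)=\tau\,h(RY)\quad(\eta<0).\tag{2.11}$$

For $\tau=0$ this is the extension by zero. Our Fourier convention is $h(Y)=(2\pi)^{-2}\int d^4x\,\hat h(x)e^{-ixY}$. Then $x^\mu$ acts on $\hat h$ by multiplication, and $\eta$ acts as $-i\partial_0$, where $\partial_0=\partial/\partial x^0$.

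**Definition.** Let $a\neq0$ and $\tau=\pm1$. A *cone* is an open set $C\subset\mathbb R^4$ invariant under $R$ and under positive dilations. A test function is *localized in $C$ with parity $\tau$* if $h^\tau$ is a Schwartz function whose Fourier transform is supported in $\overline C$. Two cones are *space-like separated* if every vector in $C_1-C_2$ is space-like.

Every even or odd $\hat h\in C_c^\infty(C)$ gives a localized function. Right multiplication by $e_q$ replaces $h(Y)$ by a multiple of $h(sY+(0,\vec v))$ with $s>0$, so it preserves localization.

For the standard metric, the wedges $x^1>|x^0|$ and $x^1<-|x^0|$ are space-like separated cones.

## 3 Exact Locality of the Pauli–Jordan and Retarded Functions

### a) The two shells as one classical hyperboloid

On both shells $|dP^2/dM^2|=c$. Moreover

$$(1+W_0)(M^2-2b)=(W-bn)^2-m^2,\tag{3.1}$$

and the same holds with $b'$ in place of $b$. Therefore, on $W_0>-1$,

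$$d\mu\;\delta(P^2-m^2)=\frac{d^4W}{c}\Big[\delta\big((W-bn)^2-m^2\big)+\delta\big((W-b'n)^2-m^2\big)\Big].\tag{3.2}$$

In the first term $P=W-bn$. In the second, which is absent for $a=0$, we have $P=W-b'n$.

In the second term we substitute $W'=(-2-W_0,\vec W)$. This maps $W_0>-1$ onto $W'_0<-1$, and

$$W'-bn=R(W-b'n).\tag{3.3}$$

So the second shell becomes exactly the missing part of the first hyperboloid. The factor $-\mathrm{sgn}(a)$ by which $\varepsilon$ changes cancels the one in $w_\tau$.

Let $H$ be continuous and rapidly decreasing on $W_0>-1$, and extend it by $H^\tau(W')=\tau H(W)$. We obtain

$$\int d\mu\,\tilde\Delta_\tau\,H(W)=\frac1c\int d^4P\,\varepsilon(P)\delta(P^2-m^2)\,H^\tau(P+bn).\tag{3.4}$$

### b) Vanishing of the commutator

Since $Y+\eta W'=R(Y+\eta W)$, the two extension rules agree. The coefficient of $\Delta_\tau(y)\Phi(y)$ is therefore

$$(\Delta_\tau h)(Y)=\frac Nc\int d^4P\,\varepsilon(P)\delta(P^2-m^2)\;h^\tau\big(Y+\eta(P+bn)\big).\tag{3.5}$$

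If $h^\tau$ is a Schwartz function, (2.8) gives

$$(\Delta_\tau h)(Y)=\frac1{(2\pi)^2c}\int d^4x\;\widehat{h^\tau}(x)\,e^{-ixY-ib\eta x_0}\,D_m(\eta x).\tag{3.6}$$

For two points one has

$$\Phi_2(y')^\dagger\,\Delta_\tau(y,y')\,\Phi_1(y)=\int d^4q_1d^4q_2\;K(Y_1,Y_2)\,e_{q_1}(y)\,e_{q_2}(y')^\dagger,$$

where $Y_i=Y(q_i)$ and

$$K(Y_1,Y_2)=N\int d\mu\,\tilde\Delta_\tau\;h_1(Y_1+\eta_1W)\,\overline{h_2(Y_2+\eta_2W)}.\tag{3.7}$$

Let $\Phi_i$ be localized in $C_i$ with parity $\tau_i$, where $\tau_1\tau_2=\tau$. Write $\hat h_i$ for the Fourier transforms of the extensions. The product of the two extensions is the $\tau$-extension of the product in (3.7). Hence (3.4) gives

$$K=\frac1{(2\pi)^4c}\int d^4x_1d^4x_2\;\hat h_1(x_1)\overline{\hat h_2(x_2)}\;e^{-ix_1Y_1+ix_2Y_2-ibz_0}\,D_m(z),\qquad z=\eta_1x_1-\eta_2x_2 .\tag{3.8}$$

Here the measure $D_m(z)$ is paired with a Schwartz function of $z$ supported in $\overline{C_1-C_2}$. If the cones are space-like separated, that function vanishes for $z^2>0$. By continuity it vanishes on the whole support of $D_m$, so $K=0$. The same argument applies to (3.6). We have proved:

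**Theorem 1.** *Let $a\ne0$ and $\tau=\pm1$.*

*i) If $\Phi$ is localized in $\{x^2<0\}$ with parity $\tau$, then $\Delta_\tau(y)\Phi(y)=0$.*

*ii) If $\Phi_1,\Phi_2$ are localized in space-like separated cones, with parities satisfying $\tau_1\tau_2=\tau$, then*

$$\Phi_2(y')^\dagger\,\Delta_\tau(y,y')\,\Phi_1(y)=0 .\tag{3.9}$$

We add two comments.

i) *Expectation values.* The $e_p$ act unitarily on $L^2(d^4q)$. Suppose that $h_i=O(\eta^2)$ at $\eta=0$. This can be arranged by multiplying by $\eta^2$, which preserves localization. After normalization,

$$\omega_i(e_p)=\int d^4q\;\overline{h_i(Y)}\,h_i(Y+\eta W)$$

are states on κ-Minkowski space. For every $L$ the integrand is bounded by a multiple of $\eta^2(1+|Y|)^{-L}(1+\eta|W|)^{-L}$, where $|\cdot|$ is a Euclidean norm. Since $d^4q=d^4Y/\eta$, its absolute integral is $O(|W|^{-2})$. The measure of the mass shell in a ball grows quadratically with the radius, so Fubini's theorem applies:

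$$(\omega_1\otimes\omega_2)\big(\Delta_\tau(y,y')\big)=\int d^4q_1d^4q_2\;\overline{h_1(Y_1)}\,h_2(Y_2)\,K(Y_1,Y_2)=0 .$$

The fields averaged in these two states commute exactly.

ii) *Other dimensions.* In dimension $D$ one has $d\mu=d^DW/(1+W_0)$, so (3.4) is unchanged. The function paired with $D_m$ vanishes with all its derivatives on the closed light cone. Hence for $m>0$ Theorem 1 holds in every dimension $D\geq2$.

### c) The retarded function

Let $a\neq0$ and $m>0$. Replace $N\tilde\Delta_\tau$ in (2.7) by the propagator

$$\tilde G(p)=-\frac1{(2\pi)^4}\,\frac1{P^2-m^2+i0\,w_{-1}\varepsilon(P)} .\tag{3.10}$$

Partial fractions in $M^2$, together with (3.1), give

$$\frac{d\mu}{P^2-m^2}=\frac{d^4W}{c}\Big[\frac1{(W-bn)^2-m^2}-\frac1{(W-b'n)^2-m^2}\Big].$$

Let $H$ be a Schwartz function with $H(W')=-H(W)$. It vanishes at $W_0=-1$, so the principal values on the half-space exist. Under (3.3) the minus sign of the second term is absorbed by $H$.

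The prescription also matches. On the second shell $dP^2/dM^2=-c$, so the second denominator carries the term $-i0\,\mathrm{sgn}(a)\,\varepsilon(W-b'n)=i0\,\varepsilon(W'-bn)$. Thus

$$\int d\mu\,\tilde G\,H=-\frac1{(2\pi)^4c}\int\frac{d^4P\;H(P+bn)}{P^2-m^2+i0\,\varepsilon(P)} .\tag{3.11}$$

Formulae (3.6) and (3.8) follow, with the classical retarded function in place of $D_m$. *Theorem 1 with $\tau=-1$ therefore holds also for the retarded function (3.10).*

## 4 Noncommutative Interval and Closed Form of the Pauli–Jordan Operator

### a) The interval

The invariant quadratic element of [1, Sect. 3] is $\varphi=y^\mu y_\mu+3iy_0$. We shift it by a constant:

$$\sigma=\varphi-2a=g_{\mu\nu}(y^\mu+i\delta^\mu_0)(y^\nu+2i\delta^\nu_0).\tag{4.1}$$

By (2.10) the two factors are $x^\mu\eta$ and $\eta^{-1}x^\nu\eta^2$.

The invariant norm of $\Phi$ is given by $\int d\mu\,|\eta^3h|^2=\int d^4Y\,|f|^2$, where $f=\eta h$. On $f$ we get

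$$\sigma=\eta\,x^2\,\eta=-\partial_0\,x^2\,\partial_0 .\tag{4.2}$$

This operator acts separately on each line $\vec x=\mathrm{const}$. Along such a line $k^2=x_0^2-ax^2$ is constant. We call the line *generic* if $k^2\neq0$. The other lines form a null set.

Let $I$ be a maximal interval of a generic line on which $x^2\neq0$. We attach to it the surface of revolution $S_I$ with metric

$$ds^2=\frac{(dx^0)^2}{|x^2|}+\frac{|x^2|}{|k^2|}\,d\phi^2,\qquad \phi\in\mathbb R/2\pi\mathbb Z.\tag{4.3}$$

At a finite endpoint of $I$ one has $|\partial_0x^2|=2k$, so the surface closes smoothly there. It is complete and has constant curvature $-a\,\mathrm{sgn}(x^2)$. Its area element is proportional to $dx^0d\phi$.

On rotation-invariant functions, (4.2) is $-\mathrm{sgn}(x^2)$ times the Laplacian of $S_I$. We use this to define $\sigma$ as a self-adjoint operator. Its domain contains the Schwartz functions, since $x^0$ is smooth on $S_I$.

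For time-like $I$, the surface is a hyperbolic plane ($a>0$), a Euclidean plane ($a=0$) or a sphere ($a<0$). For $a>0$ and space-like $I$ it is a sphere. In the time-like deformation the spectrum is therefore

$$\sigma\in[a/4,\infty)\quad\text{on }x^2>0,\qquad\qquad \sigma=-a\,l(l+1)\quad\text{on }x^2<0 .\tag{4.4}$$

The discrete eigenfunctions are the Legendre polynomials $P_l(x_0/k)$. Parity $\tau$ selects $(-1)^l=-\tau$.

The functions $\hat f=-i\partial_0\hat h$ with $\hat h\in C_c^\infty(\{x^2<0\})$ have as orthogonal complement in $L^2(\{x^2<0\})$ the functions constant on each $I$. These are the zero modes of $\sigma$. Hence *the functions in Theorem 1 i) are dense in the spectral subspace $\sigma<0$ of the given parity*.

This subspace is Lorentz invariant. Indeed, (2.4) gives $dP^2-dP_4^2/a=dY^2/\eta^2$, and $R$ acts as $(P,P_4)\to(-P,-P_4)$. So Lorentz transformations are conformal maps of $Y$ which commute with $R$, and $f$ transforms as a half-density. This unitary action of the connected conformal group preserves the two Hardy spaces, that is, the spaces of $f$ with $\hat f$ supported in the future or the past cone [15]. It therefore preserves their orthogonal complement, on which the invariant operator $\sigma$ is nonpositive.

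### b) The closed formula

For a function $h$ on $\mathbb R^4$ and for $\eta\neq0$ of either sign, put

$$(T_bh)(Y)=N\eta|\eta|\int d^4P\,\varepsilon(P)\delta(P^2-m^2)\,h\big(Y+\eta(P+bn)\big),\qquad m^2=2b+ab^2.\tag{4.5}$$

By (3.5), $\Delta_\tau h=c^{-1}\eta^{-2}T_bh^\tau$ on $\eta>0$. Rescaling $P$ shows that $T_0$ is a convolution, which multiplies $\hat h$ by $D_0(x)$.

Let first $h$ be a Schwartz function, and put $E=e^{-ixY-ib\eta x_0}$. By (2.8), $T_bh=(2\pi)^{-2}\int d^4x\,\hat h\,t_b$, where

$$t_b=\frac{\varepsilon(x)}{2\pi}\Big[\delta(x^2)-\theta(x^2)\frac{\eta\,mJ_1(m\eta\lambda)}{2\lambda}\Big]E .$$

The essential identity is

$$\frac{\partial t_b}{\partial b}=-\frac{i\eta}{4\pi}\,\partial_0\Big[\varepsilon(x)\theta(x^2)J_0(m\eta\lambda)\,E\Big].\tag{4.6}$$

To check it, use $dm^2/db=2c$ and $(zJ_1)'=zJ_0$ on the left. On the right use $\partial_0x^2=2x_0$, $J_0'=-J_1$ and $\partial_0E=-ic\eta E$. Both sides are equal to

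$$\frac{\varepsilon(x)}{2\pi}\Big[-i\eta x_0\,\delta(x^2)+\frac{\eta^2}2\theta(x^2)\Big(\frac{imx_0}{\lambda}J_1(m\eta\lambda)-cJ_0(m\eta\lambda)\Big)\Big]E .$$

Next we interpret the factor $J_0E$. On a time-like interval $I$ define

$$(A_b\psi)(x^0)=\frac1{2\pi}\int_0^{2\pi}d\phi\;\psi\big(x^0+bx_0+m\lambda\cos\phi\big).\tag{4.7}$$

The integral representation of $J_0$ gives $J_0(m\eta\lambda)E=A_be^{-ixY}$.

Let $r$ be the distance from a pole of $S_I$. For $a\ne0$ we can write

$$x_0=\pm k\cosh(\sqrt a\,r),\quad \lambda=k\,\frac{\sinh(\sqrt a\,r)}{\sqrt a},\quad c=\cosh(\sqrt a\,d),\quad m=\frac{\sinh(\sqrt a\,d)}{\sqrt a},$$

where the last two equations define $d$. The shift in (4.7) sends $x_0$ to $cx_0+am\lambda\cos\phi$. This is the law of cosines for a triangle with sides $r$ and $d$. For $a=0$ we have $\lambda=kr$, and the shift sends $r^2$ to $r^2+m^2\pm2mr\cos\phi$, so that $d=m$.

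In all cases $A_b$ is the mean over geodesic circles of radius $d$ on $S_I$. This mean is a self-adjoint contraction. As a function of the Laplacian it equals the spherical function at distance $d$ [16]:

$$A_b={}_2F_1\big(-\nu,\nu+1;1;-\tfrac{ab}2\big),\qquad \sigma=-a\,\nu(\nu+1).\tag{4.8}$$

For $a=0$ this reads $A_b=J_0(m\sqrt\sigma)$.

We now pair (4.6) with $\hat h$, integrate by parts, and use $\hat f=-i\partial_0\hat h$ and the symmetry of $A_b$. The result is

$$\partial_bT_bh=-\frac{\eta}{4\pi}\,\varepsilon(x)\theta(x^2)A_bf .$$

Integrating over $b$, we get

$$T_bh=D_0(x)\,h-\frac\eta{4\pi}\,\varepsilon(x)\theta(x^2)\,F(\sigma)\,\eta h,\tag{4.9}$$

where

$$F(\sigma)=\int_0^bA_\beta\,d\beta=\begin{cases}b\;{}_2F_1\big(-\nu,\nu+1;2;-\tfrac{ab}2\big),&a\neq0,\\[1mm] mJ_1(m\sqrt\sigma)/\sqrt\sigma,&a=0 .\end{cases}\tag{4.10}$$

The function $F$ is entire and $F(0)=b$. On the time-like region $\|F(\sigma)\|\le b$.

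Formula (4.9) holds also for every extension $h^\tau$, smooth or not. To see this, cut $h^\tau$ off smoothly near $\eta=0$ and remove the cutoff. The integrals defining $T_b$ and $T_0$ converge pointwise by dominated convergence, while $\eta h$ converges in $L^2$. The product $D_0\widehat{h^\tau}$ is well defined because $\widehat{h^\tau}$ is smooth with bounded derivatives. We have proved:

**Theorem 2.** *For every $a$ and $\tau$, left multiplication by $\Delta_\tau(y)$ acts on $f=\eta h^\tau$ as*

$$\Delta_\tau=\frac1{2\pi c}\Big[\eta^{-1}\,\varepsilon(x)\delta(x^2)\,\eta^{-1}-\frac12\,\varepsilon(x)\theta(x^2)\,F(\sigma)\Big],\tag{4.11}$$

*followed by restriction to $\eta>0$.*

This is the κ-deformation of (2.8). Since $\sigma=\eta x^2\eta$, the first term plays the role of $\varepsilon\,\delta(\sigma)$. For $m=0$ it is the only term, so Huygens' principle holds exactly.

To restore κ in (2.5), (4.4) and (4.10), one reads $a$ as $g_{00}/\kappa^2$.

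## 5 Sharpness of the κ-Deformed Light Cone

In this section $a\geq0$ and $m>0$. We assume nothing about parity or localization.

We use three standard facts [17].

(F1) A tempered distribution on $\mathbb R$ which is supported in a half-line, and whose Fourier transform vanishes on an interval, is zero.

(F2) An $L^2$ function has a compactly supported Fourier transform if and only if it is entire of exponential type (Paley–Wiener).

(F3) For compactly supported functions, the convex hull of the support of a convolution is the sum of the convex hulls of the supports (Titchmarsh).

We denote by $u(\eta,\vec x)=\int d^3Y\,h(\eta,\vec Y)\,e^{ix^jY_j}$ the partial Fourier transform of $h$.

### a) One point

Suppose that $\Delta_\tau(y)\Phi(y)=0$. Then $T_bh^\tau$ is supported in $\eta\le0$. By (4.9) it is tempered, and its Fourier transform vanishes for $x^2<0$.

Every generic line contains a space-like point. Smear the Fourier transform in $\vec x$ over a small neighbourhood of such a line. The resulting distribution in $x^0$ vanishes on an interval, so by (F1) it is zero. Thus the Fourier transform of $T_bh^\tau$ vanishes on the open set of generic lines.

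In the time-like part of this set, (4.9) now gives

$$\partial_0\big(F(\sigma)\hat f\big)=0,\qquad f=\eta h^\tau .\tag{5.1}$$

For $a\ge0$ the time-like intervals are half-lines. Since $F(\sigma)\hat f$ is square integrable, it vanishes on them.

The zeros of $F$ are isolated, and the Laplacian of the hyperbolic or Euclidean plane has no eigenvalues. Hence $F(\sigma)$ is injective there, and $\hat f=0$ for $x^2>0$. So $\widehat{h^\tau}$ is constant on the time-like half-lines. Being square integrable, it vanishes on them:

$$\operatorname{supp}\widehat{h^\tau}\subset\{x^2\le0\}.\tag{5.2}$$

If $a=0$, then $h^\tau$ is supported in $\eta\geq0$, and (F1) gives $\Phi=0$.

If $a>0$, the set in (5.2) meets each line in a bounded interval. By (F2) the $\tau$-extension $U(\eta)$ of $u(\eta,\vec x)$ is entire. The relation $U(-\eta)=\tau U(\eta)$ then holds for all $\eta$, so either $\Phi=0$ or $\tau^2=1$. In the latter case the derivatives of $h$ of the wrong parity vanish at $\eta=0$, and $h^\tau$ is a Schwartz function. Together with Theorem 1 this proves:

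**Theorem 3.** *Let $a\geq0$, $m>0$, and let $\Phi\ne0$ be a test function. Then $\Delta_\tau(y)\Phi(y)=0$ if and only if $a>0$, $\tau=\pm1$, and $\Phi$ is localized in $\{x^2<0\}$ with parity $\tau$.*

### b) Two points

Suppose that (3.9) holds for nonzero test functions $\Phi_1,\Phi_2$. For $s>0$ and $\vec v\in\mathbb R^3$ put

$$h_{s,\vec v}(Y)=h_1(Y)\,\overline{h_2(sY+(0,\vec v))}.$$

By (3.7),

$$(\Delta_\tau h_{s,\vec v})(Y)=K\big(Y,\,sY+(0,\vec v)\big)=0 .\tag{5.3}$$

The maps $Y\mapsto sY+(0,\vec v)$ act transitively on $\eta>0$, so some $h_{s,\vec v}$ is nonzero. Theorem 3 then gives $a>0$ and $\tau=\pm1$, and every $h_{s,\vec v}$ satisfies (5.2).

Write $x^2=a\big((x^0)^2-\|\vec x\|^2\big)$, which defines a Euclidean norm $\|\cdot\|$. Integrate $h_{s,\vec v}$ over $\vec Y$ and $\vec v$ against $e^{i(\vec x_1-s\vec x_2)\cdot\vec Y-i\vec x_2\cdot\vec v}$. The result is

$$\gamma_s(\eta)=u_1(\eta,\vec x_1)\,\overline{u_2(s\eta,\vec x_2)}.$$

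By (5.2), the Fourier transform of its $\tau$-extension is supported in

$$|x^0|\le\|\vec x_1-s\vec x_2\| .\tag{5.4}$$

Fix $\vec x_1,\vec x_2$ for which neither $u_i$ vanishes identically on $\eta>0$. For some $s$ the function $\gamma_s$ is nonzero, and it extends to an entire function of parity $\tau$. Hence the smooth functions $u_i$ vanish at $\eta=0$ to finite orders $\alpha_i\geq0$, and $(-1)^{\alpha_1+\alpha_2}=\tau$. This holds for all such pairs $\vec x_1,\vec x_2$. Therefore $\tau_i=(-1)^{\alpha_i}$ does not depend on $\vec x_i$.

As $s\to0$, the function $s^{-\alpha_2}\gamma_s$ tends in $L^1(0,\infty)$ to a nonzero multiple of $\eta^{\alpha_2}u_1$, by dominated convergence. The bound (5.4) survives in the limit. By (F2), the $\tau$-extension of $\eta^{\alpha_2}u_1$ is entire of exponential type. Dividing by $\eta^{\alpha_2}$, we get the same for the $\tau_1$-extension of $u_1$.

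Rescaling $\eta\to\eta/s$ and letting $s\to\infty$ gives the same conclusion for $u_2$. In particular both $h_i^{\tau_i}$ are Schwartz functions.

Let $[-L_i,L_i]$ be the convex hull of the support of $\widehat{h_i^{\tau_i}}(\cdot,\vec x_i)$. By (F3) and (5.4),

$$L_1+sL_2\le\|\vec x_1-s\vec x_2\|\qquad\text{for all }s>0 .\tag{5.5}$$

Let $C_i$ be the cone generated by the open set on which $\widehat{h_i^{\tau_i}}\neq0$. By (5.5), $C_1-C_2$ contains no time-like vector. Since it is open, it contains only space-like vectors. Together with Theorem 1 this gives our main result:

**Theorem 4.** *Let $a\geq0$, $m>0$, and let $\Phi_1,\Phi_2$ be nonzero test functions. Then*

$$\Phi_2(y')^\dagger\,\Delta_\tau(y,y')\,\Phi_1(y)=0$$

*if and only if $a>0$, $\tau=\pm1$, and $\Phi_1,\Phi_2$ are localized in space-like separated cones with parities satisfying $\tau_1\tau_2=\tau$.*

Three consequences should be noted.

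i) For the time-like deformation, locality fixes the weight of the second shell up to a sign. If that shell is omitted ($\tau=0$), no nonzero pair is annihilated.

ii) The light-like deformation has no second shell, so the part $W_0<-1$ of the hyperboloid is missing. This is the part which the additional plane waves of [10] supply.

iii) In an annihilated pair each $u_i$ is entire in $\eta$, while $\vec y=\eta\vec x$. Hence neither function can have bounded support in $\vec y$. The light cone is sharp, but spatially bounded wave packets are never exactly space-like separated. There is thus no conflict with the tails found in [8].

## 6 Exact Pauli–Jordan Function on Commutative Space-Time

We take the standard metric and $\tau=1$. Following [1, Sect. 6], we use classical exponentials and the measure $d^4p$:

$$\Delta^{\rm cl}(t,\vec x)=N\int d^4p\;\tilde\Delta_1(p)\,e^{-ip_0t-ip_jx^j}.\tag{6.1}$$

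Here $P_4=\cosh p_0-\frac12e^{p_0}\vec p^{\,2}$. Put $\omega=(\vec p^{\,2}+m^2)^{1/2}$. The solutions of $P_4=\pm c$ are

$$e^{-p_0}=|c-\omega|\qquad\text{and}\qquad e^{-p_0}=c+\omega .$$

On both, $|\partial P^2/\partial p_0|=2c\omega$. The sign $w_1\varepsilon(P)$ equals $\mathrm{sgn}(c-\omega)$ on the first and $-1$ on the second. With $\chi(\eta)=\mathrm{sgn}(\eta)|\eta|^{it}$ we get

$$\Delta^{\rm cl}=\frac Nc\int\frac{d^3p}{2\omega}\,e^{-ip_jx^j}\big[\chi(c-\omega)-\chi(c+\omega)\big].\tag{6.2}$$

Write $\chi(\eta)=\int ds\,\check\chi(s)e^{is\eta}$. For $s\neq0$,

$$\check\chi(s)=-\frac i\pi\,\Gamma(1+it)\cosh\frac{\pi t}2\;\mathrm{sgn}(s)\,|s|^{-1-it}.$$

Then (6.2) becomes $c^{-1}\int ds\,\check\chi(s)e^{ics}D_m(s,\vec x)$. This is Parseval's formula, applied after smearing in $\vec x$ away from the origin. The point $s=0$ does not contribute, since $D_m$ vanishes for $|s|<|\vec x|$. Inserting (2.8), we find for $r=|\vec x|>0$

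$$\Delta^{\rm cl}=-\frac{i\,\Gamma(1+it)\cosh\frac{\pi t}2}{2\pi^2c}\left[\frac{\cos cr}{r^{2+it}}-m\int_r^\infty\!ds\,\frac{\cos cs}{s^{1+it}}\,\frac{J_1\big(m\sqrt{s^2-r^2}\big)}{\sqrt{s^2-r^2}}\right].\tag{6.3}$$

The integral converges absolutely and is $O(|\ln r|)$ as $r\to0$. The leading term of (6.3) is the asymptotic formula of [1], up to a constant factor. For $m=0$ that formula becomes exact after multiplication by $\cos\kappa r$.

In [1] the sign $\varepsilon(p_0)$ is used in place of $w_1\varepsilon(P)$. The two differ only for $c<\omega<c+1$, which changes (6.1) by a smooth function of $\vec x$.

The function (6.3) does not vanish for $r>|t|$. Causality is a property of the noncommutative product, and it cannot be read off from the support of the ordered symbol.

## 7 Discussion

The dichotomy found in [1] for differential calculi also governs causality, as Table 1 shows.

**Table 1.**

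| Deformation | Dimension of calculus | Mass shells | Time-like spectrum of $\sigma$ | Exact locality |
|---|---|---|---|---|
| $g_{00}=1$ | 5 | 2 | $[1/4\kappa^2,\infty)$ | yes, with converse for $m>0$ |
| $g_{00}=-1$ | 5 | 2 | $l(l+1)/\kappa^2$ | yes, for $m<\kappa$ |
| $g_{00}=0$ | 4 | 1 | $[0,\infty)$ on the extended space | no, for $m>0$ |

The second mass shell has no counterpart at $\kappa=\infty$. For the standard deformation, it is nevertheless required if the light cone is to be sharp at finite κ.

Our results concern free fields, with the two-point function defined on commuting copies of (1.1) as in [7, 8]. The cones have a common apex. The automorphism $y^0\to y^0+\mathrm{const}$ moves this apex along the classical line $\vec y=0$. We have not proved a converse for the space-like deformation. It also remains open whether cone locality survives in an interacting κ-deformed theory, where the vertices involve the nonabelian addition law (2.1).
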